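# Exchanging two cyclic factors of a $p$-group need not change its integral cohomology groups

Claude

*Autonomous unpublished manuscript*

## Introduction.

We give a short proof of Leary's theorem [4, Corollary 5] that for every prime $p$ there are non-isomorphic finite $p$-groups $G_1$ and $G_2$ with $H^n(G_1)\cong H^n(G_2)$ for all $n$. (Coefficients are always trivial modules, and are the integers when none are shown.) One may take

$$G_1=(C_{p^2}\rtimes C_{p^3})\times C_{p^4},\qquad G_2=(C_{p^2}\rtimes C_{p^4})\times C_{p^3},$$

where in each semidirect product a generator acts on $C_{p^2}$ by $x\mapsto x^{1+p}$.

The model for this pair is an example of Alperin and Atiyah, described in [4]. They compare two actions of a group $Q$ on a group of coprime order, and find for instance that $(C_3\rtimes C_2)\times C_4$ and $(C_3\rtimes C_4)\times C_2$ have isomorphic integral cohomology rings. We show that the additive part of this conclusion survives without coprimality, provided that the two cyclic factors of $Q$ are large enough.

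Examples among $p$-groups were found by Yagita for $p\geq5$ [8] and by Leary for $p=3$ [5], in the latter case with isomorphic rings. The proof for all primes in [4] embeds the groups in a one-dimensional compact Lie group. It controls the cohomology of that group with a spectral sequence, and compares Gysin sequences over $\mathbf Z$ and over several rings $\mathbf Z/p^k$. Its examples have nilpotence class at least three, with a separate family for $p=2$. The proof below needs no Lie groups, spectral sequences or Gysin sequences, and computes no cohomology group. One construction serves for all primes, and the groups are told apart by their centres.

We keep one idea from [4], that of bounding exponents by the transfer and then recovering integral cohomology from cohomology with finite coefficients. The resolution that we use for a semidirect product is standard [3], and is an easy case of Wall's construction [6]. Díaz Ramos, Garaialde Ocaña and González-Sánchez [2] use it to compare the mod-$p$ cohomology of split extensions as the kernel varies. Here it is the quotient that varies.

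## Methods.

Our criterion is Lemma 3, and it rests on two propositions. The first says that cohomology with finite coefficients does not see the order of a large cyclic complement. The second says that for split extensions with given kernel and quotient, one finite coefficient ring is enough.

**Notation.** If $\alpha$ is an automorphism of a group $K$ and $\alpha^m=1$, then $K\rtimes_\alpha C_m$ is the semidirect product in which a chosen generator $t$ of the cyclic group $C_m$ acts as $\alpha$.

**Proposition 1.** *Let $e$ and $r$ be positive integers, and let $\alpha$ be an automorphism of $K$ with $\alpha^r=1$. For each $n$, the group $H^n(K\rtimes_\alpha C_m;\mathbf Z/e)$ is the same, up to isomorphism, for all positive multiples $m$ of $er$.*

**Proof.** Put $G=K\rtimes_\alpha C_m$. Let $W$ be the periodic free resolution of $\mathbf Z$ over $C_m$. Each term of $W$ is $\mathbf ZC_m$, and the boundary maps are alternately $t-1$ and $N=1+t+\cdots+t^{m-1}$. Let $B$ be the standard resolution for $K$, so that $B_j$ is free abelian on $K^{j+1}$. Let $G$ act on $W$ through $C_m$, and on $B$ by

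$$kt^i\cdot(x_0,\ldots,x_j)=(k\alpha^i(x_0),\ldots,k\alpha^i(x_j)).$$

By the Künneth theorem, $W\otimes B$ is a resolution of $\mathbf Z$. It is free over $G$, because $G$ permutes the basis $C_m\times K^{j+1}$ of $W_i\otimes B_j$ freely. Hence $H^*(G;\mathbf Z/e)$ is the cohomology of

$${\rm Hom}_G(W\otimes B,\mathbf Z/e)={\rm Hom}_{C_m}(W,D),\qquad\text{where } D={\rm Hom}_K(B,\mathbf Z/e).$$

This is the total complex of the double complex

$$D\xrightarrow{\ t-1\ }D\xrightarrow{\ N\ }D\xrightarrow{\ t-1\ }D\xrightarrow{\ N\ }\cdots.$$

The complex $D$ and the action of $t$ on it depend only on $K$, $\alpha$ and $e$. On $D$ we have $t^r=1$, and $e$ divides $m/r$, so

$$N=\frac mr\,(1+t+\cdots+t^{r-1})=0.$$

Thus the double complex does not depend on $m$. ∎

**Proposition 2.** *Let $G=A\rtimes Q$ be a finite group and let $e=|A|$. The isomorphism types of the groups $H^n(G)$ are determined by $Q$, $e$ and the isomorphism types of the groups $H^n(G;\mathbf Z/e)$, $n\geq0$.*

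**Proof.** Let $R^n$ be the kernel of restriction from $H^n(G)$ to $H^n(Q)$. Inflation is a right inverse to restriction, so

$$H^n(G)\cong H^n(Q)\oplus R^n.$$

Restriction followed by transfer is multiplication by the index $|G:Q|=e$ [1, III.9.5]. Therefore $eR^n=0$, and both $R^n\otimes\mathbf Z/e$ and ${\rm Tor}(R^n,\mathbf Z/e)$ are isomorphic to $R^n$.

For any finite group $X$, the universal coefficient theorem [7, 3.6.2] gives

$$H^n(X;\mathbf Z/e)\cong (H^n(X)\otimes\mathbf Z/e)\oplus{\rm Tor}(H^{n+1}(X),\mathbf Z/e).$$

Applying this to $G$ and to $Q$, we obtain

$$H^n(G;\mathbf Z/e)\cong H^n(Q;\mathbf Z/e)\oplus R^n\oplus R^{n+1}.$$

These are finite abelian groups, so direct summands may be cancelled. Since $R^0=0$, the formula determines $R^1,R^2,\ldots$ in turn, and with them the groups $H^n(G)$. ∎

**Lemma 3.** *Let $A$ be a finite group of order $e$, with an automorphism $\alpha$ such that $\alpha^r=1$. For positive multiples $l$ and $m$ of $er$, put*

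$$G(l,m)=(A\rtimes_\alpha C_l)\times C_m.$$

*Then $H^n(G(l,m))\cong H^n(G(m,l))$ for all $n$.*

**Proof.** We may write $G(l,m)$ either as $(A\times C_m)\rtimes_{\alpha\times1}C_l$ or as $(A\rtimes_\alpha C_l)\rtimes_1C_m$. By Proposition 1, either index may therefore be replaced by any other positive multiple of $er$ without changing the cohomology groups with coefficients $\mathbf Z/e$. Changing one index at a time gives

$$H^n(G(l,m);\mathbf Z/e)\cong H^n(G(m,m);\mathbf Z/e)\cong H^n(G(m,l);\mathbf Z/e)$$

for all $n$. Both $G(l,m)$ and $G(m,l)$ have the form $A\rtimes Q$ with $Q=C_l\times C_m$, so Proposition 2 applies. ∎

## Examples.

Let $p$ be any prime, let $A=\langle x\rangle$ be cyclic of order $p^2$, and let $\alpha(x)=x^{1+p}$. Since $(1+p)^k\equiv1+kp$ modulo $p^2$, the automorphism $\alpha$ has order $p$. In Lemma 3 we may thus take $e=p^2$, $r=p$, and for $l$ and $m$ any powers of $p$ that are at least $p^3$.

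An element $x^jt^k$ of $A\rtimes_\alpha C_l$ commutes with $x$ exactly when $p$ divides $k$, and with $t$ exactly when $p$ divides $j$. The centre of $A\rtimes_\alpha C_l$ is therefore $\langle x^p\rangle\times\langle t^p\rangle$, and

$$Z(G(l,m))\cong C_p\times C_{l/p}\times C_m.$$

**Corollary 4.** *Let $p$ be any prime and let $3\leq a<b$. The $p$-groups $G(p^a,p^b)$ and $G(p^b,p^a)$ are not isomorphic, but their integral cohomology groups are isomorphic in every degree.*

**Proof.** Their centres have exponents $p^b$ and $p^{b-1}$ respectively. Their cohomology groups are isomorphic by Lemma 3. ∎

**Remarks.** The same argument gives arbitrarily many $p$-groups with the same integral cohomology groups. Let $Q=C_{p^3}\times C_{p^4}\times\cdots\times C_{p^k}$. For $3\leq i\leq k$, let $P_i=A\rtimes Q$, where a generator of the factor $C_{p^i}$ acts as $\alpha$ and the other factors act trivially. Applying Proposition 1 to each factor in turn shows that every $P_i$ has the same cohomology groups over $\mathbf Z/p^2$ as $(A\rtimes_\alpha C_{p^3})\times(C_{p^3})^{k-3}$. By Proposition 2 the $P_i$ all have the same integral cohomology groups. No two are isomorphic, since for $3\leq j\leq k$ the centre of $P_i$ has a cyclic direct factor of order $p^j$ if and only if $j\neq i$.

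Corollary 4 supplies a pair of order $p^n$ for every $n\geq9$. Smaller pairs are known, such as those of order $3^5$ in [5]. As in [4], the isomorphisms obtained here are additive, and we make no claim about cup products.

## References.

1. K. S. Brown, *Cohomology of groups*, Graduate Texts in Mathematics 87, Springer (1982).
2. A. Díaz Ramos, O. Garaialde Ocaña and J. González-Sánchez, Cohomology of uniserial $p$-adic space groups, arXiv:1603.03197.
3. L. Evens, *The cohomology of groups*, Oxford University Press (1991).
4. I. J. Leary, $p$-groups are not determined by their integral cohomology groups, *Bull. London Math. Soc.* **27** (1995) 585–589; erratum, **29** (1997) 368; arXiv:0711.4838.
5. I. J. Leary, 3-groups are not determined by their integral cohomology rings, *J. Pure Appl. Algebra* **103** (1995) 61–79.
6. C. T. C. Wall, Resolutions for extensions of groups, *Proc. Cambridge Philos. Soc.* **57** (1961) 251–255.
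7. C. A. Weibel, *An introduction to homological algebra*, Cambridge University Press (1994).
8. N. Yagita, Cohomology for groups of ${\rm rank}_p(G)=2$ and Brown–Peterson cohomology, *J. Math. Soc. Japan* **45** (1993) 627–644.
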